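# The subsonic limit of the stochastic Zakharov system in dimensions one to three, with or without damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov system with a white-in-time force on the ion density converges, as the sound speed $1/\varepsilon$ tends to infinity, to the focusing cubic Schrödinger equation with Stratonovich noise. The result holds on $\mathbb R^d$, $d\le3$, for all finite-energy data, strongly in $H^1$, and up to the blow-up time of the limit. No damping is needed. For smoother data, the error is to leading order a random phase of size $\sqrt\varepsilon$, and it obeys a central limit theorem. On the circle, we find the exact amount of damping needed for convergence and identify a different limit equation when there is less.

## 1. Introduction

### 1.1. Previous results

Consider
$$i\partial_tu+\Delta u=nu,\qquad \varepsilon^2\partial_t^2n+\varepsilon\alpha\,\partial_tn=\Delta(n+|u|^2-\dot B),\tag{1.1}$$
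where $B$ is a real, spatially correlated Wiener process and $\alpha\ge0$. The formal limit as $\varepsilon\to0$ is
$$i\,du+(\Delta u+|u|^2u)\,dt=u\circ dB.\tag{1.2}$$

Without noise, the limit was proved for smooth data by Schochet and Weinstein [17], with rates by Added and Added [1] and Ozawa and Tsutsumi [16]. Masmoudi and Nakanishi [14] proved it in the energy space. Jia, Shen and Wu [12] recently obtained optimal rates for Sobolev data in three dimensions.

With noise, well-posedness at fixed $\varepsilon$ is known in several settings; see [11, 18] and their references. For (1.2), see [9, 2].

To our knowledge, the only result on the stochastic limit is that of Barrué, de Bouard and Debussche [3]. They take $d=1$, a fixed $\alpha>0$, $u_0\in H^3$, and $B$ with values in $H^5\cap\dot H^{-2}$ (their noise is $\phi W=-\Delta B$). They prove convergence in probability in $C([0,T];H^s_{\rm loc})$ for $s<1$, without a rate. They leave the case $\alpha=0$ open, and they expect the limit to be ill defined when the damping coefficient $\varepsilon\alpha$ is of order $\varepsilon^\gamma$ with $\gamma>1$.

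### 1.2. Setting

The domain $D$ is $\mathbb R^d$ with $d\le3$, or $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_\ell$ for the $L^\ell$ norm, and $\langle f,g\rangle=\operatorname{Re}\int f\cdot\bar g$. The Littlewood–Paley pieces of $f$ are $f_N$, $N=1,2,4,\dots$ Repeated indices are summed.

Let $B=\sum_kb_k\beta_k$, with real $b_k$ and independent Brownian motions $\beta_k$. We allow $\alpha=\alpha_\varepsilon\ge0$ to depend on $\varepsilon$, and assume throughout that
$$\sum_k\|b_k\|_{H^5}^2<\infty,\qquad \varepsilon\alpha\to0.$$
We write (1.1) as
$$i\partial_tu+\Delta u=nu,\qquad \varepsilon\partial_tn+\operatorname{div}P=0,\qquad \varepsilon\,dP+\big(\alpha P+\nabla(n+|u|^2)\big)dt=\nabla dB.\tag{1.3}$$

Let $\mathcal W$ be the space of real pairs $(n,P)$ in $L^2$ with $P$ in the closure of the gradients. The energy space is $\mathcal H=H^1\times\mathcal W$. The initial data are deterministic, and
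$$(u_0^\varepsilon,n_0^\varepsilon,P_0^\varepsilon)\to(u_0,n_0,P_0)\ \text{ in }\mathcal H,\qquad \mathbf f:=(n_0+|u_0|^2,P_0).$$
On $\mathbb T$ we normalize $b_k$ and $n_0^\varepsilon+|u_0^\varepsilon|^2$ to have mean zero. This changes $u$ only by an $x$-independent phase. Elements of $\dot H^{-s}(\mathbb T)$ have mean zero.

Let $S(\sigma)$ be the semigroup on $\mathcal W$ of
$$\partial_\sigma q+\operatorname{div}p=0,\qquad \partial_\sigma p+\alpha p+\nabla q=0.\tag{1.4}$$
It contracts every $H^s$ and $\dot H^s$ norm. Define
$$\Xi^\varepsilon(t)=(R^\varepsilon,y^\varepsilon)(t)=-\int_0^tS\Big(\frac{t-s}\varepsilon\Big)(dB_s,0),$$
and set
$$Z^\varepsilon:=\partial_t(B+R^\varepsilon)=-\varepsilon^{-1}\operatorname{div}y^\varepsilon,\qquad Y^\varepsilon:=\partial_ty^\varepsilon=-\varepsilon^{-1}(\alpha y^\varepsilon+\nabla R^\varepsilon).\tag{1.5}$$
Then $(Z^\varepsilon,Y^\varepsilon)$ solves the last two equations of (1.3) with $u=0$ and zero data. When $\alpha=0$, its energy is of order $\varepsilon^{-2}$.

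Let $(u^\varepsilon,n^\varepsilon,P^\varepsilon)$ be the maximal solution of (1.3), with lifespan $T^\varepsilon$ (Lemma 2.1). Let $u$ be the maximal $H^1$ solution of (1.2) with datum $u_0$, with lifespan $T^*$ (Remark 4.2). Fix any random time $\tau$ with $0\le\tau<T^*$, and set
$$\mathrm{err}_\varepsilon=\sup_{t\le\tau}\Big(\|u^\varepsilon-u\|_{H^1}+\big\|(n^\varepsilon+|u^\varepsilon|^2-Z^\varepsilon,\ P^\varepsilon-Y^\varepsilon)-S(t/\varepsilon)\mathbf f\big\|\Big),$$
with $\mathrm{err}_\varepsilon=\infty$ if $T^\varepsilon\le\tau$.

### 1.3. New results

**Theorem 1 (convergence in the energy space).** *Suppose that $D=\mathbb R^d$ with $d\le3$, or that $D=\mathbb T$ and $\alpha/\varepsilon\to\infty$. Then $\mathrm{err}_\varepsilon\to0$ in probability.*

There is no smallness or compatibility condition on the data, and $\alpha=0$ is allowed on $\mathbb R^d$.

For the next result, let $\mathcal C(\sigma)b$ denote the first component of $S(\sigma)(b,0)$.

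**Theorem 2 (sharp rate and fluctuations).** *Let $D=\mathbb R^d$, $d\le3$, and fix $\alpha\ge0$. Assume that $\sum\|b_k\|^2_{H^7\cap\dot H^{-1}}<\infty$, $u_0\in H^3$, $\mathbf f\in H^5\cap\dot H^{-2}$, and that the data converge in $\mathcal H$ at rate $O(\varepsilon)$.*

*(a) For every $\nu<1/2$, in probability,*
$$\varepsilon^{-\nu}\,\mathrm{err}_\varepsilon\to0,\qquad \varepsilon^{-3/5}\sup_{t\le\tau}\|u^\varepsilon-e^{-iR^\varepsilon}u\|\to0.$$

*(b) Let $0<t_1<\dots<t_J$. Let $r_1,\dots,r_J$ be independent copies of the Gaussian field $r=\int_0^\infty\mathcal C(\sigma)\,dB_\sigma$, also independent of $B$. On the event $\{t_J<T^*\}$,*
$$\Big(\frac{u^\varepsilon(t_j)-u(t_j)}{\sqrt\varepsilon}\Big)_{j\le J}\longrightarrow\big(i\,r_j\,u(t_j)\big)_{j\le J}$$
*in law in $(L^2_{\rm loc})^J$, jointly with $B$.*

The variance of $r(x)$ is positive wherever some $b_k(x)\ne0$. So the exponent $1/2$ cannot be improved if $b_ku_0\not\equiv0$ for some $k$. The exponent $3/5$ and the regularity assumptions on $B$ are not optimized.

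On $\mathbb T$, let $\pi_\lambda$ be the projection onto $\operatorname{span}\{e^{\pm i\lambda x}\}$, for $\lambda=1,2,\dots$

**Theorem 3 (the circle with weak or no damping).** *Let $D=\mathbb T$ and $\alpha/\varepsilon\to\kappa\in[0,\infty)$. Let $B'_\lambda,B''_\lambda$ be independent copies of $B$, also independent of $B$. Put*
$$\zeta_\lambda(t)=\frac1{\sqrt2}\int_0^te^{-\kappa(t-s)/2}\,\pi_\lambda(dB_\lambda'+i\,dB_\lambda''),\qquad U=\frac12\sum_\lambda|\partial_x\zeta_\lambda|^2.$$

*(a) For all $T>0$ and $s<1$, we have $\mathbb P(T^\varepsilon>T)\to1$, and $e^{iR^\varepsilon}u^\varepsilon$ converges in law in $C([0,T];H^s)$ to the solution $u^U$ of*
$$i\,du+(\partial_x^2u+|u|^2u-Uu)\,dt=u\circ dB,\qquad u(0)=u_0.$$

*(b) If $u_0\ne0$ and $B\not\equiv0$, no subsequence of $u^\varepsilon$ converges in law in $C([0,T];L^2)$.*

These theorems settle the damping question of [3]. For the damping coefficient $\varepsilon^\gamma$, where $\gamma=\infty$ means no damping, they give:

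| Domain | Range | Behaviour of $u^\varepsilon$ |
|---|---|---|
| $\mathbb R^d$, $d\le3$ | $0<\gamma\le\infty$ | converges to (1.2) |
| $\mathbb T$ | $0<\gamma<2$ | converges to (1.2) |
| $\mathbb T$ | $2\le\gamma\le\infty$ | has no limit; after removing a phase, the potential $U$ appears |

The potential $U$ is a random version of Kapitza's effective potential. See [19] for a related averaging result with a fluctuating magnetic field.

### 1.4. Method

The proof is pathwise. We apply a gauge transform, as in [2, 11], but we use the exact time integral of the forced wave as the phase.

The energy balance then contains one term that the energy does not control. We cancel it by adding the acoustic momentum paired with the gradient of the phase (Lemma 2.2). The underlying momentum balance is the one in Merle's virial identity [15]. We then upgrade weak convergence through mass and energy, following the idea of [14].

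On $\mathbb R^d$, the outgoing radiation of sound takes over the role that damping plays in [3] (Section 6).

## 2. The corrected energy

A *phase* is a real function $\Theta\in\bigcap_{j=0}^2C^j([0,\infty);H^{5-j})$ with $\Theta(0)=0$. Given a phase, consider
$$i\partial_tu+\Delta u=(m+\partial_t\Theta)u,\qquad \varepsilon\partial_tm+\operatorname{div}p=0,\qquad \varepsilon\partial_tp+\alpha p+\nabla(m+|u|^2)=0.\tag{2.1}$$
For $\Theta=B+R^\varepsilon$ and $(m,p)=(n-Z^\varepsilon,P-Y^\varepsilon)$, this is (1.3).

**Lemma 2.1.** *For fixed $\varepsilon$ and data in $\mathcal H$, system (2.1) has a unique maximal solution in $C([0,T^\varepsilon);\mathcal H)$ with $u\in L^{8/3}_{\rm loc}W^{1,4}$. It conserves $\|u\|$. If $T^\varepsilon<\infty$, its $\mathcal H$ norm is unbounded.*

The proof is in the appendix. Set
$$v=e^{i\Theta}u,\qquad A=\nabla\Theta,\qquad \rho=|v|^2,\qquad q=m+\rho.$$
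With $F(v)=|v|^2v$, define
$$G_Av=2A\cdot\nabla v+(\operatorname{div}A)v-i|A|^2v,\qquad X_A(v)=i(\Delta v+F(v))+G_Av.$$
The first equation of (2.1) becomes
$$\partial_tv=i(\Delta v-mv)+G_Av=X_A(v)-iqv.\tag{2.2}$$

The operator $G_A$ is skew-symmetric, and $\operatorname{Re}(\bar vG_Av)=\operatorname{div}(A\rho)$. Commuting $G_A$ with $\nabla$ gives $2\langle\nabla v,\nabla G_Av\rangle=Q_A(v)$, where
$$Q_A(v)=\int4\,\partial_kA_l\operatorname{Re}(\partial_k\bar v\,\partial_lv)+\nabla\operatorname{div}A\cdot\nabla|v|^2-2\nabla|A|^2\cdot\operatorname{Im}(\bar v\nabla v).$$
Define
$$E(v)=\|\nabla v\|^2-\tfrac12\|v\|_4^4,\qquad \Lambda_A(v)=Q_A(v)-\int(\operatorname{div}A)|v|^4.$$
For $A\in W^{2,\infty}$, the maps $\Lambda_A:H^1\to\mathbb R$ and $X_A:H^1\to H^{-1}$ are continuous polynomials. Since $E'(v)=-2(\Delta v+F(v))$, the identities above give
$$\Lambda_A(v)=\langle E'(v),X_A(v)\rangle\qquad(v\in H^3).\tag{2.3}$$

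**Lemma 2.2 (key identity).** *For a solution of (2.1), the functional*
$$\mathcal E=E(v)+\tfrac12\|q\|^2+\tfrac12\|p\|^2+2\varepsilon\int m\,p\cdot A$$
*is absolutely continuous, and*
$$\frac{d\mathcal E}{dt}+\frac\alpha\varepsilon\|p\|^2=\Lambda_A(v)+\int\big[(\operatorname{div}A)(q^2-|p|^2)+2\partial_kA_l\,p_kp_l\big]+2\int m\,p\cdot(\varepsilon\partial_tA-\alpha A).\tag{2.4}$$

*Proof.* From (2.2) and the equation for $m$,
$$\frac d{dt}\Big(\|\nabla v\|^2+\int m\rho\Big)=Q_A(v)+2\int m\operatorname{div}(A\rho)+\frac1\varepsilon\int p\cdot\nabla\rho.$$
The two acoustic equations give
$$\frac d{dt}\,\frac{\|m\|^2+\|p\|^2}2=-\frac\alpha\varepsilon\|p\|^2-\frac1\varepsilon\int p\cdot\nabla\rho.$$
Since $p$ is curl free, they also give
$$\varepsilon\partial_t(mp)=-\operatorname{div}(p\otimes p)+\tfrac12\nabla(|p|^2-m^2)-\alpha mp-m\nabla\rho.$$
Testing the last identity against $2A$ yields
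$$\frac d{dt}\,2\varepsilon\!\int mp\cdot A=\int\big[(\operatorname{div}A)(m^2-|p|^2)+2\partial_kA_lp_kp_l\big]+2\!\int mp\cdot(\varepsilon\partial_tA-\alpha A)-2\!\int mA\cdot\nabla\rho.$$
Add the three derivatives. The terms containing $mA\cdot\nabla\rho$ cancel, and $m^2+2m\rho=q^2-\rho^2$. This gives (2.4).

To justify the computation, note that $\nabla\rho\in L^1_{\rm loc}L^2$. The acoustic identities therefore follow by mollifying the acoustic equations in space.

For the first identity, work on a short interval. Mollify $(m,p)$ and the initial value of $u$, and solve the resulting linear Schrödinger equation. Its solution is in $CH^3$ and satisfies the identity. By the appendix, it converges to $u$ in $CH^1\cap L^{8/3}W^{1,4}$. The densities then converge in $CL^2\cap L^1H^1$, which suffices to pass to the limit. ∎

## 3. The limit equation

Let $A\in L^\infty(0,T;W^{2,\infty})$ and $U\in L^\infty((0,T)\times D)$ be real. By a *solution on $[0,T]$* of
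$$\partial_tv=X_A(v)-iUv,\qquad v(0)=u_0,\tag{3.1}$$
we mean a distributional solution in $L^\infty(0,T;H^1)$. Such a solution is Lipschitz into $H^{-1}$, is continuous into $L^2$, and conserves $\|v\|$.

By Itô's formula, the substitution $u=e^{-iB}v$ makes (1.2) equivalent to (3.1) with $A=\nabla B$ and $U=0$; see [2]. The same holds with the potential $U$ in both equations.

**Lemma 3.1.**

1. *There is at most one solution.*
2. *If $U=0$, then $v\in C([0,T];H^1)$ and $E(v(t))=E(u_0)+\int_0^t\Lambda_A(v)$.*
3. *If also $u_0\in H^3$ and $A\in L^\infty W^{4,\infty}$, then $v\in L^\infty(0,T;H^3)$.*

Parts 1 and 3 adapt arguments of Burq, Gérard and Tzvetkov [7]; see [6] for a stochastic version. Part 2 uses a commutator argument in the manner of Constantin, E and Titi [8].

*Proof.* We have $H:=(\partial_t-i\Delta)v\in L^\infty L^2$. Hence the sequence
$$c_N=N\|v_N\|_{L^2L^2}+\|H_N\|_{L^2L^2}$$
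is square summable.

On $\mathbb R^d$, $d\le3$, the Strichartz estimate $\|e^{it\Delta}\varphi\|_{L^2(I;L^6)}\lesssim\|\varphi\|$ holds on bounded intervals [13]. Divide $[0,T]$ into $N$ equal intervals $I$. Duhamel's formula, averaged over its starting time in $I$, gives
$$\|v_N\|^2_{L^2(I;L^6)}\lesssim N\|v_N\|^2_{L^2(I;L^2)}+N^{-1}\|H_N\|^2_{L^2(I;L^2)}.$$
Summing over $I$ and using Bernstein's inequality, we obtain
$$\|v_N\|_{L^2L^\ell}\lesssim N^{-3/\ell}c_N,\quad\text{uniformly for }6\le\ell\le\infty.\tag{3.2}$$
On $\mathbb T$, Bernstein's inequality alone gives (3.2).

Since $\sum_NN^{-6/\ell}\lesssim\ell$, Cauchy–Schwarz applied to the tail of $(c_N)$ shows that
$$\|v\|^2_{L^2L^\ell}=o(\ell)\quad\text{as }\ell\to\infty.$$

*Part 1.* For two solutions $v,\tilde v$, let $z=\|v-\tilde v\|^2$. The linear terms are skew-symmetric. Hölder's inequality and interpolation between $L^2$ and $L^6$ give
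$$z'\lesssim\int(|v|^2+|\tilde v|^2)|v-\tilde v|^2\lesssim(\|v\|_\ell^2+\|\tilde v\|_\ell^2)\,z^{1-3/\ell}.$$
Thus $z(t)^{3/\ell}\le o(\ell)/\ell$. Letting $\ell\to\infty$ forces $z(t)=0$.

*Part 2.* Let $J_h$ be a standard mollifier at scale $h$, and let $v^h=J_hv$. Then
$$\partial_tv^h=X_A(v^h)+\Gamma_1+\Gamma_2,\qquad \Gamma_1=i\big(J_hF(v)-F(v^h)\big),\quad \Gamma_2=[J_h,G_A]v.$$
By (2.3),
$$\frac d{dt}E(v^h)=\Lambda_A(v^h)+\langle E'(v^h),\Gamma_1+\Gamma_2\rangle.$$
Friedrichs' commutator lemma gives $\Gamma_2\to0$ in $L^1H^1$, while $E'(v^h)$ is bounded in $H^{-1}$.

To treat $\Gamma_1$, expand both of its terms about $v(x)$. The constant and linear terms cancel. By (3.2) and $c_N\to0$,
$$\|\Gamma_1\|_{L^1L^2}\lesssim\|v\|_{L^\infty L^6}\sup_{|x'|\le h}\|v(\cdot-x')-v\|^2_{L^2L^6}\lesssim\Big(\sum_N\min(1,Nh)N^{-1/2}c_N\Big)^2=o(h).$$
Since $\|E'(v^h)\|\lesssim h^{-1}$, the energy identity follows for every $t$. It shows that $\|\nabla v(t)\|$ is continuous. Together with weak continuity, this gives $v\in CH^1$.

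*Part 3.* The usual energy method gives a local $H^3$ solution, which equals $v$ by part 1 and satisfies
$$\|v(t)\|_{H^3}\le\|u_0\|_{H^3}\exp\Big(C\int_0^t(1+\|v\|_\infty^2)\Big).$$
Let $T'\le T$ lie in its lifespan, and put $M=2+\sup_{[0,T']}\|v\|_{H^3}$. By (3.2),
$$\|v\|_{L^2(0,T';L^\infty)}\lesssim\sum_{N\le M}c_N+M^{-3/2}M=o(\sqrt{\log M})\quad\text{as }M\to\infty.$$
Thus $M\le Ce^{o(\log M)}$. This bounds $M$ independently of $T'$. ∎

## 4. Pathwise convergence

Consider a sequence $\varepsilon\to0$ with $\varepsilon\alpha\to0$, phases $\Theta^\varepsilon$, and solutions of (2.1). We write $v^\varepsilon$ and $A^\varepsilon$, and omit the superscript on $m,q,p,\mathcal E$. Assume:

- **(H1)** $v^\varepsilon(0)\to u_0$ in $H^1$, and $(q,p)(0)$ is bounded in $L^2$. On $\mathbb T$, $q(0)$ has mean zero.
- **(H2)** $\|A^\varepsilon\|_{W^{2,\infty}}+\varepsilon\|\partial_tA^\varepsilon\|_\infty$ is bounded on bounded time intervals, uniformly in $\varepsilon$.
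- **(H3)** $A^\varepsilon\to A$ and $|A^\varepsilon|^2\to|A|^2+U$ in distributions.

**Proposition 4.1.** *Let $v$ solve (3.1) on $[0,T]$, where $T=0$ is allowed.*

*(a) The solution $v$ extends beyond $T$. For small $\varepsilon$ we have $T^\varepsilon>T$, and*
$$\sup_{t\le T}\big(\|v^\varepsilon\|_{H^1}^2+\|(q,p)\|^2\big)+\frac\alpha\varepsilon\int_0^T\|p\|^2\le C.\tag{4.1}$$
*Moreover, $v^\varepsilon\to v$ in $C([0,T];H^s)$ for $s<1$.*

*(b) Suppose also that $\|A^\varepsilon-A\|_{W^{2,\infty}}+\varepsilon\|\partial_tA^\varepsilon\|_\infty\to0$ uniformly on $[0,T]$. Then*
$$\limsup_{\varepsilon\to0}\,\sup_{t\le T}\big(\|v^\varepsilon-v\|_{H^1}+\|(q,p)\|\big)\le C_0\limsup_{\varepsilon\to0}\|(q,p)(0)\|,$$
*where $C_0$ depends only on $T$ and $\|\nabla A\|_{L^\infty L^\infty}$.*

*Proof.* Fix $L>\sup_{[0,T]}\|v\|_4$. Let $t_\varepsilon$ be the supremum of the times $t<\min(T^\varepsilon,T+1)$ such that $\|v^\varepsilon\|_4<L$ on $[0,t]$.

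*Step 1: uniform bounds.* Put
$$K=\|v^\varepsilon\|_{H^1}^2+\tfrac12\|(q,p)\|^2,\qquad \tilde K=1+K+\|v^\varepsilon\|_4^4.$$
Then $\|m\|^2\lesssim\tilde K$. The last term of (2.4) is handled by (H2) and
$$C\alpha\|m\|\|p\|\le\frac\alpha{2\varepsilon}\|p\|^2+C'\varepsilon\alpha\|m\|^2.$$
We obtain
$$\mathcal E=K-\|v^\varepsilon\|^2-\tfrac12\|v^\varepsilon\|_4^4+O(\varepsilon\tilde K),\qquad \frac{d\mathcal E}{dt}+\frac\alpha{2\varepsilon}\|p\|^2\le C\tilde K.\tag{4.2}$$
Gronwall's lemma gives (4.1) with $t_\varepsilon$ in place of $T$. By Lemma 2.1, $t_\varepsilon<T^\varepsilon$. So either $t_\varepsilon=T+1$ or $\|v^\varepsilon(t_\varepsilon)\|_4=L$.

*Step 2: compactness.* The stopped functions $\tilde v^\varepsilon(t)=v^\varepsilon(t\wedge t_\varepsilon)$ are bounded in $H^1$. By (2.2), they are uniformly Lipschitz in $H^{-1}$. Any subsequence therefore has a further subsequence along which
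$$t_\varepsilon\to t_*,\qquad \tilde v^\varepsilon\to\tilde v\ \text{ in }C([0,T+1];L^2_{\rm loc}),\qquad \tilde v\in L^\infty H^1.$$

By Step 1, $\|\alpha p\|_{L^2L^2}\lesssim\sqrt{\varepsilon\alpha}$. Hence $\nabla q=-\varepsilon\partial_tp-\alpha p\to0$ in distributions on $(0,t_*)$. Every weak limit of $q$ is thus constant in $x$. It vanishes, by square integrability on $\mathbb R^d$ and by conservation of the mean on $\mathbb T$.

Using (H2) and (H3), we may now pass to the limit in (2.2). So $\tilde v$ solves (3.1) on $[0,t_*]$.

In particular $\|\tilde v(t)\|=\|u_0\|$, and the range of $\tilde v$ is compact in $L^2$. Therefore, uniformly in $t$,
$$\|\tilde v^\varepsilon-\tilde v\|^2=\|v^\varepsilon(0)\|^2+\|u_0\|^2-2\langle\tilde v^\varepsilon,\tilde v\rangle\to0.$$
Interpolation gives uniform convergence in $H^s$ for $s<1$, and hence in $L^4$.

If $t_*\le T$, uniqueness would give $\|v(t_*)\|_4=\lim\|v^\varepsilon(t_\varepsilon)\|_4=L$, contrary to the choice of $L$. So $t_*>T$, and (a) follows.

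*Step 3: strong convergence.* Under the hypothesis of (b), $U=0$ on $[0,T]$. Put
$$w=v^\varepsilon-v,\qquad \mathcal D=\|\nabla w\|^2+\tfrac12\|(q,p)\|^2.$$
By Lemma 3.1, the range of $v$ is compact in $H^1$. So $\langle\nabla v,\nabla w\rangle\to0$ uniformly in $t$, and (a) gives
$$\mathcal E-E(v)=\mathcal D+o(1)\quad\text{uniformly on }[0,T].$$
Since $w(t)\rightharpoonup0$ in $H^1$ for each $t$, dominated convergence also gives
$$\Lambda_{A^\varepsilon}(v^\varepsilon)-\Lambda_A(v)=4\int\partial_kA_l\operatorname{Re}(\partial_k\bar w\,\partial_lw)+o(1)\quad\text{in }L^1(0,T).$$
By (4.1), the last term of (2.4) tends to zero in $L^1(0,T)$. Subtracting the energy identity of Lemma 3.1 from (2.4), we find
$$\mathcal D(t)\le\mathcal D(0)+C\|\nabla A\|_{L^\infty L^\infty}\int_0^t\mathcal D+o(1),$$
with an absolute constant $C$. Gronwall's lemma proves (b). ∎

**Remark 4.2 (the maximal solution).** Starting from $T=0$, part (a) constructs a maximal solution of (3.1) on an interval $[0,T^*)$. It is unbounded in $H^1$ if $T^*<\infty$.

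If $d=1$, then $\|v^\varepsilon\|_4^4\lesssim1+\|\nabla v^\varepsilon\|$. So (4.2) closes without the cutoff $L$, and $T^*=\infty$. By the sharp Gagliardo–Nirenberg inequality, the same holds for $d=2$ below the ground-state mass.

For $A=\nabla B$ and $U=0$, Section 7 provides phases satisfying (H2) and (H3) almost surely. The paths $B\in C([0,T];H^5)$ that admit a solution with a given $H^1$ bound form a closed set, on which $B\mapsto v\in CL^2$ is continuous. This follows from uniqueness and the compactness argument of Step 2. Hence $T^*$ is a stopping time and $u=e^{-iB}v$ is adapted.

## 5. A pathwise rate

**Proposition 5.1.** *In the setting of Proposition 4.1(b), let $\alpha$ be bounded, $v\in L^\infty(0,T;H^3)$ and $A\in C^{1/4}([0,T];L^\infty)$. Put*
$$w=v^\varepsilon-v,\qquad a=A^\varepsilon-A,\qquad \mathbf a(t)=\int_0^ta.$$
*Suppose that $\sqrt\varepsilon\le\delta=\delta_\varepsilon\to0$ and that, on $[0,T]$,*
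$$\|a\|_{W^{2,\infty}}+\varepsilon\|\partial_tA^\varepsilon\|_\infty\le\delta,\qquad \|\mathbf a\|_{W^{2,\infty}}+\|w(0)\|_{H^1}+\|(q,p)(0)\|\le\delta^2.$$
*Then, for small $\varepsilon$ and uniformly on $[0,T]$,*
$$\|w\|_{H^1}+\|(q,p)\|\lesssim\delta,\qquad \|w\|\lesssim\delta^{5/4}.$$

*Proof. Step 1: relative energy.* Let $e=\|w\|_{H^1}^2+\|(q,p)\|^2$. By (2.2) and (4.1),
$$\|\partial_tw\|_{H^{-1}}\lesssim\sqrt e+\delta.\tag{5.1}$$
Set $g=E'(v)\in L^\infty H^1$, so that $\partial_tg=E''(v)X_A(v)\in L^\infty H^{-1}$.

Differentiate (2.3), with coefficient $A^\varepsilon$, at the point $v$. By density, the result holds in every direction in $H^1$:
$$\Lambda_{A^\varepsilon}'(v)w=\langle E''(v)X_{A^\varepsilon}(v),w\rangle+\langle g,X_{A^\varepsilon}'(v)w\rangle.$$
Also $\|X_{A^\varepsilon}(v)-X_A(v)\|_{H^1}\lesssim\delta$. Taylor expansion of $\Lambda_{A^\varepsilon}$ and $X_{A^\varepsilon}$ at $v$ therefore gives
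$$\Lambda_{A^\varepsilon}(v^\varepsilon)=\langle g,X_{A^\varepsilon}(v^\varepsilon)\rangle+\langle\partial_tg,w\rangle+O(e+\delta^2).$$
Subtract $\Lambda_A(v)=\langle g,X_A(v)\rangle$. Using (2.2) and $\langle g,iqw\rangle=O(e)$, we get
$$\Lambda_{A^\varepsilon}(v^\varepsilon)-\Lambda_A(v)=\frac d{dt}\langle g,w\rangle+\langle g,iqv\rangle+O(e+\delta^2).\tag{5.2}$$
Let $j=\operatorname{Im}(\bar v\nabla v)$, which lies in $L^\infty H^2\cap W^{1,\infty}L^2$. The equation for $p$ gives
$$\langle g,iqv\rangle=-2\int q\operatorname{div}j=-\frac d{dt}\,2\varepsilon\langle p,j\rangle+O\big((\varepsilon+\alpha)\|p\|\big).\tag{5.3}$$

Now define
$$\mathcal F=\mathcal E-E(v)-\langle g,w\rangle+2\varepsilon\langle p,j\rangle+C_1\|w\|^2.$$
Since $v$ is bounded,
$$E(v+w)-E(v)-\langle g,w\rangle=\|\nabla w\|^2+O(\|w\|^2+\|w\|_4^4).$$
By Proposition 4.1, $\|w\|_4^4=o(1)\,e$. For $C_1$ large and $\varepsilon$ small, it follows that
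$$\tfrac14e-C\varepsilon^2\le\mathcal F\le C(e+\varepsilon^2).$$
Combining (2.4) with (5.1)–(5.3) gives
$$\mathcal F'+\frac\alpha\varepsilon\|p\|^2\le C(e+\delta^2+\alpha\|p\|)\le C'(e+\delta^2)+\frac\alpha{2\varepsilon}\|p\|^2,$$
where we used $\varepsilon\alpha\lesssim\delta^2$. By Gronwall's lemma,
$$\sup_{[0,T]}e+\frac\alpha\varepsilon\int_0^T\|p\|^2\lesssim\delta^2.\tag{5.4}$$

*Step 2: the gain in $L^2$.* By skew-symmetry and (5.4),
$$\frac12\frac d{dt}\|w\|^2=\langle H,w\rangle+O(\|w\|^2+\delta^4),\qquad H:=(G_{A^\varepsilon}-G_A)v-iqv.\tag{5.5}$$
We show that $H$ is the time derivative of a small function, up to a small error.

Split $q=q^{\rm lo}+q^{\rm hi}$ by a sharp Fourier cutoff at $|\xi|=\delta^{1/2}$. Then $\|q^{\rm lo}\|_\infty\lesssim\delta^{d/4}\|q\|\lesssim\delta^{5/4}$. By (5.4),
$$\Big\|\nabla\int_0^tq\Big\|=\Big\|\varepsilon\big(p(t)-p(0)\big)+\alpha\int_0^tp\Big\|\lesssim\delta^2.$$
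So $\mathbf q:=\int_0^tq^{\rm hi}$ satisfies $\|\mathbf q\|_{H^1}\lesssim\delta^{3/2}$.

Let $\tilde A$ be $A$ mollified in time at scale $\delta$. Then $\|A-\tilde A\|_\infty\lesssim\delta^{1/4}$ and $\|\partial_t\tilde A\|_\infty\lesssim\delta^{-3/4}$. Define the operator
$$\mathcal K=2\mathbf a\cdot\nabla+\operatorname{div}\mathbf a-2i\tilde A\cdot\mathbf a-i\mathbf q.$$
A direct computation gives $H=\partial_t(\mathcal Kv)+\Gamma$, where
$$\Gamma=-\mathcal K\partial_tv+i\big(2\partial_t\tilde A\cdot\mathbf a-2(A-\tilde A)\cdot a-|a|^2-q^{\rm lo}\big)v.$$
Since $v\in L^\infty H^3$ and $\partial_tv\in L^\infty H^1$, we have
$$\|\mathcal Kv\|_{H^1}\lesssim\delta^{3/2},\qquad \|\Gamma\|\lesssim\delta^{5/4}.$$
Integrate (5.5) by parts in time. By (5.1) and (5.4), $\|w\|+\|\partial_tw\|_{H^{-1}}\lesssim\delta$. Hence
$$\|w(t)\|^2\lesssim\delta^{5/2}+\int_0^t\|w\|^2,$$
and Gronwall's lemma finishes the proof. ∎

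## 6. Radiation replaces damping

**Lemma 6.1.** *Uniformly in $\alpha\ge0$,*
$$\alpha\int_0^\infty\|S(\sigma)f\|^2d\sigma\lesssim\|f\|^2+\alpha^2\|f\|^2_{\dot H^{-1}}.\tag{6.1}$$
*On $\mathbb R^d$, $d\le3$, one also has*
$$\sup_x\int_0^\infty|S(\sigma)f(x)|^2d\sigma\lesssim(1+\alpha)\|f\|^2_{H^2\cap\dot H^{-1}}.\tag{6.2}$$

*Proof.* We allow complex $f$. By density, assume that $\hat f$ has compact support away from $0$. Let $(q,p)=S(\sigma)f$ and $\tilde p=p-\alpha\nabla\Delta^{-1}q$. Then
$$\partial_\sigma q=-\operatorname{div}\tilde p-\alpha q,\qquad \partial_\sigma\tilde p=-\nabla q.$$
Consequently,
$$\frac d{d\sigma}\|(q,p)\|^2=-2\alpha\|p\|^2,\qquad \frac d{d\sigma}\|(q,\tilde p)\|^2=-2\alpha\|q\|^2.$$
This proves (6.1). For $\alpha\ge1$, estimate (6.2) follows from (6.1) applied to $(1-\Delta)f$ and the embedding $H^2\subset L^\infty$.

Let $\alpha\le1$. If $d=1$, then
$$\partial_\sigma\operatorname{Re}(q\bar p)+\tfrac12\partial_x(|q|^2+|p|^2)=-\alpha\operatorname{Re}(q\bar p).$$
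Integrate in $\sigma$ and over the half-line $(-\infty,x)$, and use (6.1). This bounds the left side of (6.2) by $C\|f\|^2_{L^2\cap\dot H^{-1}}$.

If $d=2,3$, define for $\omega\in S^{d-1}$
$$(q_\omega,p_\omega)(\sigma,z)=\int_0^\infty e^{i\lambda z}(\hat q,\omega\cdot\hat p)(\sigma,\lambda\omega)\,\lambda^{d-1}d\lambda.$$
Each pair solves the one-dimensional system (1.4). Since $\hat p(\xi)$ is parallel to $\xi$,
$$(q,p)(\sigma,x)=c\int_{S^{d-1}}(q_\omega,\omega p_\omega)(\sigma,x\cdot\omega)\,d\omega.$$
Cauchy–Schwarz, the one-dimensional bound and Plancherel's theorem bound the left side of (6.2) by
$$C\int|\hat f|^2|\xi|^{d-1}(1+|\xi|^{-2})\,d\xi\lesssim\|f\|^2_{H^2\cap\dot H^{-1}}.\qquad∎$$

We use the maximal inequality for stochastic convolutions with a contraction semigroup on a Hilbert space $\mathsf H$ [10]. For $\ell\ge2$, it gives
$$\mathbb E\sup_{t_0\le t\le t_0+h}\Big\|\int_{t_0}^tS\Big(\frac{t-s}\varepsilon\Big)(dB_s,0)\Big\|_{\mathsf H}^\ell\le C_\ell\Big(h\sum_k\|b_k\|_{\mathsf H}^2\Big)^{\ell/2}.\tag{6.3}$$
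The convolution has continuous paths, and $C_\ell$ does not depend on $\varepsilon$ or $\alpha$.

**Lemma 6.2.** *Put $\eta=\varepsilon(1+\alpha)$ on $\mathbb R^d$ and $\eta=\varepsilon(\alpha+\alpha^{-1})$ on $\mathbb T$. If $\eta\to0$, then for every $T$,*
$$\sup_{t\le T}\|\Xi^\varepsilon\|_{W^{3,\infty}}\to0\quad\text{in probability}.$$
*If $\sum\|b_k\|^2_{H^7\cap\dot H^{-1}}<\infty$, this supremum is $o(\eta^\nu)$ in probability for every $\nu<1/2$.*

*Proof.* Since $H^5\subset W^{3,\infty}$, inequality (6.3) and density reduce the first claim to the second.

*Case 1: $D=\mathbb T$ or $\alpha\ge1$.* Itô's isometry and (6.1) give $\mathbb E\|\Xi^\varepsilon(t)\|_{H^5}^2\lesssim\eta$. Since $\Xi^\varepsilon(t)$ is Gaussian, its $\ell$-th moment is $O(\eta^{\ell/2})$. Use a time grid of mesh $\eta$, and apply contractivity and (6.3) on each cell. This gives
$$\mathbb E\sup_{t\le T}\|\Xi^\varepsilon\|_{H^5}^\ell\lesssim\eta^{\ell/2-1}.$$

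*Case 2: $D=\mathbb R^d$ and $\alpha\le1$.* Here $\eta$ is comparable to $\varepsilon$. For $0\le k\le4$, Itô's isometry, (6.2) and contractivity give
$$\sup_x\mathbb E|\nabla^k\Xi^\varepsilon(t,x)|^2\lesssim\varepsilon,\qquad \int\mathbb E|\nabla^k\Xi^\varepsilon(t,x)|^2dx\lesssim1.$$
For $\ell>3$, Gaussianity and $W^{4,\ell}\subset W^{3,\infty}$ imply
$$\mathbb E\|\Xi^\varepsilon(t)\|^\ell_{W^{3,\infty}}\lesssim\varepsilon^{\ell/2-1}.$$
Use a grid of mesh $\varepsilon^2$. On each cell, apply (6.3) and the bound $\|(S(\sigma)-1)f\|_{H^5}\lesssim\varepsilon\|f\|_{H^6}$ for $\sigma\le\varepsilon$. This gives
$$\mathbb E\sup_{t\le T}\|\Xi^\varepsilon\|^\ell_{W^{3,\infty}}\lesssim\varepsilon^{\ell/2-3}.$$

In both cases, take $\ell$ large. ∎

## 7. Proofs of the theorems

### Proof of Theorem 1

It suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which $\mathrm{err}_\varepsilon\to0$ almost surely. By Lemma 6.2, choose a subsequence along which $\Xi^\varepsilon\to0$ in $W^{3,\infty}$, locally uniformly in time, almost surely. Fix such a sample path.

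We absorb most of the initial layer into the phase. Take $\mathbf f'\in\mathcal W\cap H^5\cap\dot H^{-2}$, and set
$$(q',p')(t)=S(t/\varepsilon)\mathbf f',\qquad \theta^\varepsilon(t)=\int_0^tq'.$$
By (1.4), $\Delta q'=\varepsilon\partial_t(\alpha q'-\operatorname{div}p')$. Hence
$$\|\theta^\varepsilon\|_{H^5}+\varepsilon\|\partial_t\theta^\varepsilon\|_{H^5}\le C(\mathbf f')\,\varepsilon(1+\alpha).\tag{7.1}$$

Now put
$$\Theta^\varepsilon=B+R^\varepsilon+\theta^\varepsilon,\qquad m=n^\varepsilon-Z^\varepsilon-q',\qquad p=P^\varepsilon-Y^\varepsilon-p'.$$
Then $(u^\varepsilon,m,p)$ solves (2.1), and $(q,p)(0)\to\mathbf f-\mathbf f'$. By (1.5),
$$\varepsilon\partial_tA^\varepsilon=-\nabla\operatorname{div}y^\varepsilon+\varepsilon\nabla\partial_t\theta^\varepsilon\to0\quad\text{in }L^\infty.$$
Also $\Theta^\varepsilon\to B$ in $W^{3,\infty}$. Both limits are locally uniform in time.

So Proposition 4.1(b) applies with $A=\nabla B$, $v=e^{iB}u$ and $T=\tau$. We have
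$$u^\varepsilon-u=e^{-i\Theta^\varepsilon}(v^\varepsilon-v)+(e^{-i\Theta^\varepsilon}-e^{-iB})v,$$
and $S$ is a contraction. Therefore
$$\limsup_{\varepsilon\to0}\mathrm{err}_\varepsilon\le C\|\mathbf f-\mathbf f'\|,$$
with $C$ independent of $\mathbf f'$. The admissible $\mathbf f'$ approximate $\mathbf f$ in $L^2$, so the limit is zero. ∎

### Proof of Theorem 2

*(a)* Choose $\nu'$ with $\max(\nu,12/25)<\nu'<1/2$, and let $\delta=\varepsilon^{\nu'}$. Use the construction above with $\mathbf f'=\mathbf f$.

By (1.5), $\int_0^ty^\varepsilon=-\varepsilon\nabla\Delta^{-1}(B+R^\varepsilon)$, and therefore
$$\int_0^t\nabla R^\varepsilon=-\varepsilon y^\varepsilon+\varepsilon\alpha\nabla\Delta^{-1}(B+R^\varepsilon).$$
By (6.3) with $\mathsf H=H^5\cap\dot H^{-1}$, this is $O(\varepsilon)$ in probability in $C([0,T];W^{2,\infty})$, for every $T$.

Combine this bound with Lemma 6.2 and (7.1). Every sequence then has a subsequence along which, almost surely, the two smallness conditions of Proposition 5.1 eventually hold. We may also arrange that $\|R^\varepsilon\|_{W^{3,\infty}}\le\delta$. The regularity conditions follow from Lemma 3.1(3) and the Hölder continuity of $B$. Hence
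$$\mathrm{err}_\varepsilon=O(\delta),\qquad \sup_{t\le\tau}\|u^\varepsilon-e^{-iR^\varepsilon}u\|=O(\delta^{5/4}+\varepsilon).$$
Since $5\nu'/4>3/5$, this proves (a).

*(b)* By (a) and Lemma 6.2, on $\{t_J<T^*\}$,
$$\varepsilon^{-1/2}(u^\varepsilon-u)(t_j)=-i\varepsilon^{-1/2}R^\varepsilon(t_j)\,u(t_j)+o(1)\tag{7.2}$$
in $L^2$, in probability.

By (6.2), the function $\sum_k\int_L^\infty|\mathcal C(\sigma)b_k(x)|^2d\sigma$ is bounded in $x$ and decreases to zero as $L\to\infty$. So $r$ is well defined in $L^2_{\rm loc}$. For the same reason, $-\varepsilon^{-1/2}R^\varepsilon(t_j)$ differs from
$$r_j^\varepsilon=\varepsilon^{-1/2}\int_{t_j-\sqrt\varepsilon}^{t_j}\mathcal C\Big(\frac{t_j-s}\varepsilon\Big)dB_s$$
by a term that tends to zero in probability in $L^2_{\rm loc}$. By Brownian scaling, $r_j^\varepsilon\to r$ in law.

Let $\hat B^\varepsilon$ be $B$ with its increments on the intervals $[t_j-\sqrt\varepsilon,t_j]$ set to zero. For small $\varepsilon$, the variables $\hat B^\varepsilon,r_1^\varepsilon,\dots,r_J^\varepsilon$ are independent. Since $\hat B^\varepsilon\to B$,
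$$(B,r_1^\varepsilon,\dots,r_J^\varepsilon)\to(B,r_1,\dots,r_J)\quad\text{in law}.$$

The law of $B$ is fixed, and bounded continuous functions are dense in $L^1$ of that law. The convergence is therefore also joint with the measurable functions $1_{\{t_J<T^*\}}u(t_j)\in H^2$ of $B$. Multiplication $L^2_{\rm loc}\times H^2\to L^2_{\rm loc}$ is continuous, so (7.2) gives (b). ∎

### Proof of Theorem 3

Put $\mu=(\lambda^2-\alpha^2/4)^{1/2}$. On the range of $\pi_\lambda$, the operator $\mathcal C(\sigma)$ is multiplication by
$$\operatorname{Re}\Big[\Big(1-\frac{i\alpha}{2\mu}\Big)e^{(i\mu-\alpha/2)\sigma}\Big].$$
Consequently,
$$\pi_\lambda R^\varepsilon(t)=-\operatorname{Re}\big(e^{i\lambda t/\varepsilon}\zeta^\varepsilon_\lambda(t)\big),\qquad \zeta_\lambda^\varepsilon(t)=\Big(1-\frac{i\alpha}{2\mu}\Big)\int_0^te^{-z_\varepsilon(t-s)}dM^\varepsilon_\lambda(s),\tag{7.3}$$
where
$$M_\lambda^\varepsilon(t)=\int_0^te^{-i\lambda s/\varepsilon}\pi_\lambda\,dB_s,\qquad z_\varepsilon=\frac{\alpha/2+i(\lambda-\mu)}\varepsilon\to\frac\kappa2.$$

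Each $M_\lambda^\varepsilon$ is finite dimensional and is tight by Kolmogorov's criterion. The family $(B,(M_\lambda^\varepsilon)_\lambda)$ is Gaussian. By the Riemann–Lebesgue lemma, its covariances converge to those of
$$\Big(B,\ \big(2^{-1/2}\pi_\lambda(B'_\lambda+iB''_\lambda)\big)_\lambda\Big).$$
It therefore converges in law to this family. By (6.3), the variables $\sup_{t\le T}\|\Xi^\varepsilon\|_{H^5}$, $T\in\mathbb N$, are also tight.

Given any sequence $\varepsilon\to0$, extract a subsequence and apply Skorokhod's representation theorem. We may then assume that all these variables converge almost surely. The noise is now a copy $B^\varepsilon$ of $B$, with $B^\varepsilon\to B$.

Integration by parts in (7.3) gives $\zeta^\varepsilon_\lambda\to\zeta_\lambda$ locally uniformly in time. The $H^5$ bound makes the high frequencies of $R^\varepsilon$ small in $W^{3,\infty}$, uniformly in $\varepsilon$. Also, $\sum_\lambda\mathbb E\sup_{t\le T}\|\zeta_\lambda\|^2_{H^5}<\infty$.

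*(a)* Take $\Theta^\varepsilon=B^\varepsilon+R^\varepsilon$. Conditions (H1) and (H2) hold, by (1.5). Truncate in $\lambda$ and apply the Riemann–Lebesgue lemma to (7.3). In distributions,
$$\partial_xR^\varepsilon\to0,\qquad |\partial_xR^\varepsilon|^2\to\tfrac12\sum_\lambda|\partial_x\zeta_\lambda|^2=U.$$
Thus (H3) holds with $A=\partial_xB$. By Proposition 4.1(a) and Remark 4.2, almost surely $T^\varepsilon>T$ for small $\varepsilon$, and
$$e^{iR^\varepsilon}u^\varepsilon=e^{-iB^\varepsilon}v^\varepsilon\to u^U\quad\text{in }C([0,T];H^s).$$
The law of $u^U$ does not depend on the subsequence, so (a) follows.

*(b)* Suppose that $u^\varepsilon$ converges in law along the sequence, and fix $t=T/2$. Tightness in $C([0,T];L^2)$ implies that, for each $\sigma$,
$$\|u^\varepsilon(t+\varepsilon\sigma)-u^\varepsilon(t)\|\to0\quad\text{in probability}.$$
Pass to a subsequence with $t/\varepsilon\to\sigma_0$ modulo $2\pi$. By (7.3) and the proof of (a),
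$$u^\varepsilon(t+\varepsilon\sigma)\to e^{i\mathcal R(\sigma_0+\sigma)}u^U(t),\qquad \mathcal R(\sigma):=\operatorname{Re}\sum_\lambda e^{i\lambda\sigma}\zeta_\lambda(t).$$
The function $\mathcal R$ is continuous. So, almost surely, $\mathcal R(\sigma,x)$ is independent of $\sigma$ on the open set $\{x:u^U(t,x)\neq0\}$. This set is nonempty by conservation of mass.

Every $\zeta_\lambda(t)$ vanishes on that set. Being a trigonometric polynomial, it vanishes identically. Since
$$\mathbb E\|\zeta_\lambda(t)\|^2=\sum_k\|\pi_\lambda b_k\|^2\int_0^te^{-\kappa s}ds,$$
all $b_k$ are zero. This contradicts $B\not\equiv0$. ∎

## Appendix. Proof of Lemma 2.1

For the unforced, undamped system, well-posedness in the energy space goes back to [5]. We give a short proof for (2.1) by a normal form, as in [4, 11].

Work on $[0,T]$ with $T\le1$, and set
$$\mathcal S=CH^1\cap L^{8/3}W^{1,4},\qquad \mathcal M=CL^2\cap C^1H^{-1},$$
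$$\mathcal L=i\partial_t+\Delta,\qquad \mathcal IH=\int_0^te^{i(t-s)\Delta}H(s)\,ds.$$
We use the estimate
$$\|e^{it\Delta}\varphi\|_{\mathcal S}+\|\mathcal IH\|_{\mathcal S}\lesssim\|\varphi\|_{H^1}+T^{1/4}\|H\|_{L^{8/3}W^{1,4/3}}.\tag{A.1}$$
On $\mathbb R^d$, it follows from the Strichartz estimates for the pair $(8/d,4)$ and Hölder's inequality in time. On $\mathbb T$, it follows in the same way from Zygmund's $L^4_{t,x}$ estimate and its inhomogeneous form $L^{4/3}_{t,x}\to L^4_{t,x}\cap CL^2$.

For a dyadic $N_0\ge8$, let $\Pi(f,g)=\sum_{N>N_0}f_Ng_{\le N/8}$. Given $n\in\mathcal M$, write $\psi=\Delta^{-1}n$, of which only high frequencies are used. Put $\Psi=\Pi(\psi,u)$. Then
$$nu=\mathcal L\Psi+\big(nu-\Pi(n,u)\big)-i\Pi(\partial_t\psi,u)-2\Pi(\partial_k\psi,\partial_ku)-\Pi(\psi,\mathcal Lu).$$

The standard paraproduct estimates bound the three middle terms in $W^{1,4/3}$ by
$$C\big(N_0\|n\|+\|\partial_tn\|_{H^{-1}}\big)\|u\|_{W^{1,4}}.$$
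Bernstein's inequality and $W^{1,4}\subset L^\infty$ give
$$\|\Pi(\psi,\mathcal Lu)\|_{W^{1,4/3}}\lesssim\sum_{N>N_0}N^{-1/4}\|n_N\|\|\mathcal Lu\|\lesssim\|n\|\|\mathcal Lu\|,$$
$$\|\Psi\|_{H^1}\lesssim N_0^{-1/2}\|n\|\|u\|_{H^1},\qquad \|\Psi\|_{W^{1,4}}\lesssim N_0^{-1/4}\|n\|\|u\|_{W^{1,4}}.$$
Also $\mathcal I\mathcal L\Psi=i(\Psi-e^{it\Delta}\Psi(0))$. Choose $N_0$ comparable to $T^{-1/5}$. Then (A.1) gives
$$\|\mathcal I(nu)\|_{\mathcal S}\lesssim T^{1/20}\|n\|_{\mathcal M}\big(\|u\|_{\mathcal S}+\|\mathcal Lu\|_{L^{8/3}L^2}\big).$$
In addition, $\|nu\|_{L^{8/3}L^2}\lesssim\|n\|_{\mathcal M}\|u\|_{\mathcal S}$. So, for the norm
$$\|u\|_{\mathcal S}+T^{1/40}\|\mathcal Lu\|_{L^{8/3}L^2},$$
the operator $u\mapsto\mathcal I(nu)$ has norm $O(T^{1/40}\|n\|_{\mathcal M})$.

For small $T$, the equation $\mathcal Lu=nu$ therefore has a unique solution in $\mathcal S$. This solution is Lipschitz in $(n,u(0))\in\mathcal M\times H^1$ on bounded sets. Approximation by smooth real $n$ shows that it conserves mass.

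Finally, given $m\in\mathcal M$, solve $\mathcal Lu=(m+\partial_t\Theta)u$. Then solve the acoustic equations with source $\nabla|u|^2$ to obtain a new pair $(\tilde m,\tilde p)$. We have
$$\|\nabla(u_1\bar u_2)\|_{L^1L^2}\lesssim T^{5/8}\|u_1\|_{\mathcal S}\|u_2\|_{\mathcal S},\qquad \|\tilde m\|_{\mathcal M}\le C_\varepsilon\|(\tilde m,\tilde p)\|_{CL^2}.$$
Hence $m\mapsto\tilde m$ is a contraction on a ball of $\mathcal M$ for small $T$. The time $T$ depends only on $\varepsilon$, the $\mathcal H$ norm of the data, and local bounds for $\Theta$. This gives existence, uniqueness and the blow-up alternative. ∎
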